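\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[square]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mol}{\Omega^{\mathrm{mol}}}

\begin{document}

\title{Dual Equivalence in $W$-Graphs and the Conjectures of Gyoja and Hahn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1984 Akihiko Gyoja attached to each finite Coxeter group $W$ an algebra whose modules are the $W$-graphs, and conjectured that it has just one simple module for each irreducible representation of $W$. Johannes Hahn later conjectured a triangular decomposition of this algebra, which would imply Gyoja's conjecture, and verified it for dihedral groups and in types $A_1$--$A_4$ and $B_3$. We settle both conjectures using dual equivalence graphs. For every symmetric group we prove both, over the integers. In general both are false. In types $B_n$ ($n\geq 6$), $D_n$ ($n\geq4$), $E_6$, $E_7$, $E_8$, and $F_4$, the algebra has infinitely many simple modules, and in type $F_4$ there is such a family of graphs on five vertices. Hahn's conjecture also fails in types $H_3$ and $H_4$. It is thus decided for every irreducible finite Coxeter group other than $B_4$ and $B_5$.
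\end{abstract}

\tableofcontents

\section{Introduction}

David Kazhdan and George Lusztig introduced $W$-graphs in \citep{KL} as a way to record a representation of a Hecke algebra by a weighted graph whose vertices are labeled with sets of simple reflections. Akihiko Gyoja proved in \citep{Gyoja} that every irreducible representation of the Hecke algebra of a finite Weyl group can be recorded in this way. His proof uses a ring $\Omega$ whose modules are the $W$-graphs, and he conjectured that $\C\Omega$ has no simple modules beyond the one he found for each irreducible representation. Johannes Hahn returned to $\Omega$ in \citep{Hahn}, where he proposed the stronger \emph{$W$-graph decomposition conjecture} and proved it in types $I_2(m)$, $A_1$--$A_4$, and $B_3$. To our knowledge, these are the only irreducible types in which either conjecture had been decided.

Our approach comes from dual equivalence graphs, which were built by Sami Assaf in \citep{Assaf} on work of Mark Haiman in \citep{Haiman}. We take two ideas from the study of these graphs by Austin Roberts in \citep{Roberts}. The first is that a graph lying over the standard dual equivalence graphs is controlled by what lies over a single vertex of each, the superstandard tableau (Corollary~3.12 and Theorem~3.13 there). The second comes from his local axiomatization (Theorem~3.17 there). One sorts tableaux by the cell containing the largest entry and asks how the edges of the highest color join the resulting classes. Unexpected graphs can arise only at the few shapes where these edges do not do enough.

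The first idea leads to Theorem~\ref{typeA}, which proves the decomposition conjecture for all symmetric groups. The closest earlier results concern the \emph{admissible} $W$-graphs of John Stembridge \citep{Stem}, which are bipartite and have nonnegative integer weights obeying a symmetry condition. In type $A$, Michael Chmutov showed in \citep{Chmutov} that their molecules are standard dual equivalence graphs, and Van Minh Nguyen showed in \citep{Nguyen} that their cells are Kazhdan--Lusztig cells. Theorem~\ref{typeA} places no condition on the weights. Corollary~\ref{cells} derives Nguyen's theorem from it without assuming symmetry or bipartiteness.

The second idea leads to counterexamples. In type $B_6$ there is a pair of shapes for which the edges of the highest color never move the largest entry out of a certain cell. The tableaux with the largest entry in that cell then form a piece of a $W$-graph that is attached to the rest only weakly. We show that two copies of such a piece can be twisted together to give a one-parameter family of simple modules. Similar pieces occur in types $D_4$ and $F_4$, and Theorem~\ref{fail} concludes that Gyoja's conjecture is false for every group with a parabolic subgroup of one of these three types. Example~\ref{five} gives a counterexample that can be checked by hand. This contrasts with Stembridge's theorem in \citep{StemFinite} that there are only finitely many admissible cells.

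Two further techniques are borrowed. Passing to constant terms at $v=\infty$ underlies Lusztig's asymptotic ring \citep{Lusztig} and the leading matrix coefficients of Meinolf Geck \citep{Geck02}. Generating cell modules from longest elements of Young subgroups, in dominance order, follows \citep{Geck06}.

Section~\ref{prelim} states the conjectures and collects the known results that we need. Section~\ref{secA} treats type $A$. Section~\ref{other} gives the twisting construction and the counterexamples, and Section~\ref{conclusion} lists what remains open. No computer calculations are used.

\section{Preliminaries}\label{prelim}

Throughout, $(W,S)$ is a finite Coxeter system, and all Hecke algebras have equal parameters.

\subsection{The $W$-Graph Algebra}

Let $u=v+v^{-1}$. We normalize the Hecke algebra by $(\mathsf T_s-v)(\mathsf T_s+v^{-1})=0$, so that its Kazhdan--Lusztig basis $\{C_w\}$ has $C_s=\mathsf T_s+v^{-1}$. Let $H$ be the $\Z[u]$-span of this basis. It is generated by the $C_s$, subject to $C_s^2=uC_s$ and the braid relations. If $st$ has order $m=2,3,4$, or $5$, the braid relation says that
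\begin{equation}\label{braid}
C_sC_t,\quad C_sC_tC_s-C_s,\quad (C_sC_t)^2-2C_sC_t,\quad\text{or}\quad (C_sC_t)^2C_s-3C_sC_tC_s+C_s,
\end{equation}
respectively, is unchanged when $s$ and $t$ are exchanged. For any $m$, the corresponding expression is an alternating product of $m$ factors plus an integer combination of shorter ones. Let $K=\C(v)$. The algebra $H_K=K\otimes H$ is split semisimple, and its irreducible representations are indexed by $\mathrm{Irr}(W)$; see \citep{GP}.

\begin{dfn}[\citep{Gyoja}, \citep{Hahn}]
The \emph{$W$-graph algebra} $\Omega$ is the ring generated by elements $e_s,x_s$ for $s\in S$, subject to
\[
e_s^2=e_s,\qquad e_se_t=e_te_s,\qquad e_sx_s=x_s,\qquad x_se_s=0,
\]
and to the requirement that the elements $\iota(C_s)=ue_s+x_s$ of $\Omega[u]$ satisfy the braid relations.
\end{dfn}

This differs from Hahn's presentation only in the sign of $x_s$. We obtain a homomorphism $\iota\colon H\to\Omega[u]$, so $H$ acts on $V[u]$ for every $\Omega$-module $V$. A \emph{$W$-graph} is an $\Omega$-module with a finite basis of common eigenvectors for the $e_s$, called \emph{vertices}. The \emph{label} of a vertex $y$ is $\tau(y)=\{s: e_sy=y\}$. If $s\in\tau(y)$, then $C_sy=uy$. Otherwise $C_sy=x_sy$ is a combination of vertices whose labels contain $s$, and its coefficients are the \emph{weights} of the edges leaving $y$. The strongly connected components of this directed graph are its \emph{cells}.

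Let $V$ be a $\C\Omega$-module, and write $V_K=K\otimes V$. A subspace of $V_K$ is \emph{constant} if it is spanned by vectors of $V$. Comparing coefficients of $u$ shows that the submodules of $V$ correspond to the constant $H_K$-submodules of $V_K$. Likewise, homomorphisms of $\Omega$-modules are the $H$-homomorphisms that do not depend on $u$.

Put $\hat H=\Z((u^{-1}))\otimes H$. Call $h\in\hat H$ \emph{bounded} if $\iota(h)\in\Omega[[u^{-1}]]$, and then write $[h]\in\Omega$ for the constant term of $\iota(h)$. The bounded elements form a $\Z[[u^{-1}]]$-algebra, on which $h\mapsto[h]$ is a ring homomorphism. For $s\neq t$, set
\begin{equation}\label{kappa}
\delta_s=u^{-1}C_s,\qquad \kappa_{st}=(1-\delta_s)C_t\delta_s=u^{-1}(1-\delta_s)(C_tC_s-C_sC_t).
\end{equation}
Because $e_s$ and $e_t$ commute, these elements are bounded. Expanding gives
\[
[\delta_s]=e_s,\qquad [\kappa_{st}]=k_{st}:=(1-e_s)x_te_s.
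\]
In a $W$-graph, $k_{st}$ records the edges along which $s$ leaves the label and $t$ enters it. No $k_{st}$ sees an edge $y\to z$ with $\tau(y)\subset\tau(z)$, which we call an \emph{inclusion edge}. Echoing Stembridge's terminology, we call the subring $\mol$ generated by all $e_s$ and $k_{st}$ the \emph{molecular subring}.

\subsection{The Two Conjectures}

We state both conjectures as they are recorded in \citep{Hahn}.

\begin{conj}[Gyoja]\label{conjG}
The Jacobson radical of $\C\Omega$ has codimension $|W|$. In particular, $\C\Omega$ has exactly $|\mathrm{Irr}(W)|$ simple modules.
\end{conj}

\begin{conj}[Hahn]\label{conjH}
Let $k\subseteq\C$ be a good ring for $W$. There are elements $F^\lambda\in k\Omega$ for $\lambda\in\mathrm{Irr}(W)$, and a partial order $\preceq$ on $\mathrm{Irr}(W)$, with the following properties.
\begin{enumerate}
\item[(Z1)] The $F^\lambda$ are orthogonal idempotents with sum $1$.
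\item[(Z2)] Each $F^\lambda$ commutes with every $e_s$.
\item[(Z3)] If $F^\lambda k\Omega F^\mu\neq0$, then $\lambda\preceq\mu$.
\item[(Z4)] $F^\lambda k\Omega F^\lambda$ is a quotient of the algebra of $d_\lambda\times d_\lambda$ matrices over $k$, where $d_\lambda$ is the degree of $\lambda$.
\end{enumerate}
\end{conj}

All we need about good rings is that $\C$ is always good. Our positive result holds over $\Z$, and so over any $k$.

\begin{remark}\label{radical}
Suppose that Conjecture~\ref{conjH} holds over $\C$. Then $\mathfrak n=\bigoplus_{\lambda\neq\mu}F^\lambda\C\Omega F^\mu$ is a nilpotent ideal, and the quotient by $\mathfrak n$ is a product of matrix algebras. This has two consequences.
\begin{enumerate}
\item There is at most one simple module for each $\lambda$, and $\preceq$ orders the simple modules.
\item A finite-dimensional module $M$ is generated by the spaces $F^\mu M$, where $\mu$ runs over its simple quotients. Hence every composition factor of $\operatorname{rad}M=\mathfrak nM$ is strictly below some simple quotient of $M$.
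\end{enumerate}
\end{remark}

\subsection{Dual Equivalence Graphs}\label{DEG}

Let $W$ be the symmetric group on $n$ letters, with $S=\{s_1,\dots,s_{n-1}\}$. For a standard tableau $T$, let $\tau(T)$ consist of those $s_i$ for which $i+1$ has greater content than $i$. These are the positive positions of the signature of $T$. The \emph{standard dual equivalence graph} $\mathcal G_\lambda$ has vertex set $\SYT(\lambda)$. Its edges of color $i$ are the elementary dual equivalences on $i-1,i,i+1$, which match the tableaux whose labels meet $\{s_{i-1},s_i\}$ in $\{s_{i-1}\}$ with those whose labels meet it in $\{s_i\}$. Let $U_\lambda$ be the tableau filled row by row, and let $J_\lambda=\tau(U_\lambda)$, which generates the Young subgroup of $\lambda$. We write $\trianglerighteq$ for dominance order and use three standard facts.

\begin{enumerate}
\item[(D1)] The graph $\mathcal G_\lambda$ is connected \citep{Haiman}.
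\item[(D2)] If $T\in\SYT(\mu)$ and $\tau(T)\supseteq J_\lambda$, then $\mu\triangleright\lambda$ or $T=U_\lambda$. This is the unitriangularity of the Kostka matrix.
\item[(D3)] The left cell of the longest element $w_\lambda$ of $\langle J_\lambda\rangle$ is a $W$-graph $\Gamma_\lambda$ over $\Z$ with vertex set $\SYT(\lambda)$ and the labels above. For $\{s,t\}=\{s_{i-1},s_i\}$, the operator $k_{st}$ sends $T$ to its $i$-neighbor if $s\in\tau(T)$ and $t\notin\tau(T)$, and to $0$ otherwise. The module $\Gamma_\lambda[u]$ is a quotient of $HC_{w_\lambda}$, and so is generated by the vertex $U_\lambda$ corresponding to $w_\lambda$. See \citep[\S\S4--5]{KL} and \citep{Chmutov}; our tableaux are the transposes of the usual ones.
\end{enumerate}

\subsection{Invariant Forms and Induction}

Return to an arbitrary $W$. Call a finite-dimensional $\R\Omega$-module $Y$ \emph{positive} if $Y((u^{-1}))$ has a symmetric bilinear form for which every $C_s$ is self-adjoint, and whose matrix in a basis of $Y$ is a power series in $u^{-1}$ with positive definite constant term. A vector then lies in $Y[[u^{-1}]]$ exactly when its squared length lies in $\R[[u^{-1}]]$. In particular, self-adjoint idempotents preserve $Y[[u^{-1}]]$. The following is a well-known form of Gyoja's existence theorem.

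\begin{prop}\label{positive}
Every irreducible representation of $H_K$ is afforded by a positive module.
\end{prop}

\begin{proof}
Under the form for which the $\mathsf T_w$ are orthonormal, left multiplication by $C_s$ is self-adjoint and the Gram matrix of the $C_w$ has constant term the identity. A left cell module is a quotient of two left ideals spanned by some of the $C_w$. Identifying it with an orthogonal complement shows that it is positive.

By \citep[18.9, 18.10, 20.1]{Lusztig}, which apply to every finite $W$ by \citep{EW}, $H$ acts on a left cell module through a homomorphism $H\to\Z[v^{\pm1}]\otimes J$. Here the asymptotic ring $J$ acts by constant matrices, $\R\otimes J$ is split semisimple, and the homomorphism becomes an isomorphism over $\R(v)$. The simple $\R\otimes J$-summands are therefore $\R\Omega$-submodules affording irreducible representations. They inherit the form, and every irreducible representation occurs in some left cell.
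\end{proof}

For $I\subseteq S$, let $\Omega_I$ be the $W$-graph algebra of the parabolic subgroup $W_I$. Every $\Omega$-module restricts to an $\Omega_I$-module. In the other direction we have the induction of Robert Howlett and Yunchuan Yin.

\begin{thm}[\citep{HY}; for arbitrary weights, \citep{HahnInd}]\label{induction}
There is an exact functor $\Ind$ from $\C\Omega_I$-modules to $\C\Omega$-modules such that $\Ind V$ affords the induced representation of the Hecke algebra. The subspace $1\otimes V$ is an $\Omega_I$-submodule of $\Ind V$, naturally isomorphic to $V$, and it generates $\Ind V$.
\end{thm}

\section{The Structure of $W$-Graphs in Type $A$}\label{secA}

In this section $W$ is the symmetric group on $n$ letters, and $\Omega$-modules are not assumed to be finitely generated. Let $B=\prod_{\lambda\vdash n}\End_\Z(\Gamma_\lambda)$. The main result is the following.

\begin{thm}\label{typeA}
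The action on $\bigoplus_\lambda\Gamma_\lambda$ identifies $\mol$ with $B$. Let $F^\lambda\in\mol$ be the identity of the factor $\End_\Z(\Gamma_\lambda)$. Then
\[
F^\mu\Omega F^\lambda=0\ \text{ unless }\mu\trianglerighteq\lambda,\qquad F^\lambda\Omega F^\lambda=F^\lambda\mol\cong\End_\Z(\Gamma_\lambda).
\]
In particular, Conjectures~\ref{conjG} and~\ref{conjH} hold in type $A$.
\end{thm}

We give the proof after two preparatory results. The first says that the edges seen by $\mol$ always assemble into copies of the standard dual equivalence graphs. The second says that the most dominant copies are submodules.

\subsection{The Molecular Subring}

\begin{prop}\label{molecular}
The action on $\bigoplus_\lambda\Gamma_\lambda$ gives isomorphisms $\hat H\cong B((u^{-1}))$ and $\mol\cong B$. The matrix units $E_{TT'}\in\hat H$, indexed by pairs of tableaux of the same shape, are bounded, and their constant terms $F_{TT'}=[E_{TT'}]$ are the matrix units of $\mol$.
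\end{prop}

\begin{proof}
We first show that the image $B'$ of $\mol$ in $B$ is all of $B$. Assume by induction that $B'$ contains the factors indexed by all $\mu\triangleright\lambda$. By (D2), removing from $\prod_{s\in J_\lambda}e_s$ its components in these factors leaves the projection onto the single vertex $U_\lambda$. By (D1) and (D3), multiplying this projection on both sides by the $k_{st}$ along paths in $\mathcal G_\lambda$ produces every matrix unit of shape $\lambda$. Hence $B'=B$.

Let $\rho\colon\hat H\to B((u^{-1}))$ be the action, and let $\mathcal R$ be the $\Z[[u^{-1}]]$-algebra generated by the $\delta_s$ and $\kappa_{st}$. Its elements are bounded, so $\rho(\mathcal R)\subseteq B[[u^{-1}]]$. Modulo $u^{-1}$ the image is $B'=B$, and Nakayama's lemma gives $\rho(\mathcal R)=B[[u^{-1}]]$. Thus $\rho$ is a surjection between free $\Z((u^{-1}))$-modules of the same rank $n!$, and so is an isomorphism. It identifies $\mathcal R$ with $B[[u^{-1}]]$, which shows that the $E_{TT'}$ are bounded.

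Taking constant terms now gives a surjection $B=\mathcal R/u^{-1}\mathcal R\to\mol$. Following it by the action $\mol\to B$ gives the identity, so both maps are isomorphisms.
\end{proof}

Write $E^\lambda=\sum_{T\in\SYT(\lambda)}E_{TT}$ and $F^\lambda=[E^\lambda]$.

\subsection{The Decomposition}

\begin{lem}\label{top}
Let $V$ be an $\Omega$-module with $F^\mu V=0$ for all $\mu\triangleright\lambda$, and let $U=U_\lambda$. For each $y\in F_{UU}V$, the map $T\mapsto F_{TU}y$ is a homomorphism of $\Omega$-modules $\Gamma_\lambda\to V$.
\end{lem}

\begin{proof}
Consider the $\hat H$-module $V((u^{-1}))$. For $\mu\triangleright\lambda$, the idempotent $E^\mu$ acts on it by a power series in $u^{-1}$ with zero constant term, and therefore by zero.

If $s\in J_\lambda$, then $e_sy=y$, so $\delta_sy=y$. On the other hand $E_{TT}\delta_s=0$ whenever $s\notin\tau(T)$, since the image of $C_s$ in each $\Gamma_\mu[u]$ involves only vertices whose labels contain $s$. Hence $E_{TT}y=0$ unless $\tau(T)\supseteq J_\lambda$. By (D2) and the previous paragraph, $y=\sum_TE_{TT}y=E_{UU}y$.

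The formula $\Phi(T)=E_{TU}y$ thus defines an $H$-homomorphism $\Gamma_\lambda[u]\to V((u^{-1}))$ with $\Phi(U)=y$. Since $U$ generates $\Gamma_\lambda[u]$, each $\Phi(T)$ lies in $V[u]$. Since $E_{TU}$ is bounded, $\Phi(T)$ also lies in $V[[u^{-1}]]$. So $\Phi(T)$ equals its constant term $F_{TU}y$. An $H$-homomorphism that does not depend on $u$ is an $\Omega$-homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typeA}]
The first statement is Proposition~\ref{molecular}. Let $\Lambda$ be a set of partitions of $n$ that is closed upward in dominance order, and let $F^\Lambda=\sum_{\lambda\in\Lambda}F^\lambda$. We claim that $F^\Lambda V$ is a submodule of every $\Omega$-module $V$.

Choose $\lambda$ minimal in $\Lambda$, and let $\Lambda'=\Lambda\setminus\{\lambda\}$. By induction on $|\Lambda|$, the quotient $\bar V=V/F^{\Lambda'}V$ is a module, and Lemma~\ref{top} applies to it. The space $F^\lambda\bar V=\sum_TF_{TU}\bar V$ is the sum of the images of the homomorphisms in that lemma. It is therefore a submodule, which proves the claim. Moreover, any element of $\Omega$ that kills $\Gamma_\lambda$ also kills $F^\lambda\bar V$.

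Now take $V=\Omega$ and $\Lambda=\{\mu:\mu\trianglerighteq\lambda\}$. The claim gives $\Omega F^\lambda\subseteq F^\Lambda\Omega$, so $F^\mu\Omega F^\lambda=0$ for $\mu\notin\Lambda$. Given $\omega\in\Omega$, let $\omega_\lambda\in F^\lambda\mol$ be the element acting on $\Gamma_\lambda$ as $\omega$ does. Then $(\omega-\omega_\lambda)F^\lambda\in F^{\Lambda'}\Omega$, and so
\begin{equation}\label{compress}
F^\lambda\omega F^\lambda=\omega_\lambda.
\end{equation}
This proves (Z3), with $\preceq$ the reverse of dominance order, and (Z4). Properties (Z1) and (Z2) hold because the $F^\lambda$ are the central idempotents of $\mol$, which contains each $e_s$. Finally, the radical of $\C\Omega$ is the ideal $\mathfrak n$ of Remark~\ref{radical}, and it has codimension $\dim(\C\otimes B)=n!$.
\end{proof}

\subsection{Graphs with Nonnegative Integer Weights}

For admissible graphs, the next statement is the main theorem of \citep{Nguyen}.

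\begin{cor}\label{cells}
In a $W$-graph of type $A$ with nonnegative integer weights, every cell is isomorphic to some $\Gamma_\lambda$ as a labeled weighted graph. Every edge between distinct cells leads to a strictly more dominant shape.
\end{cor}

\begin{proof}
For adjacent generators $s$ and $t$, the identity $k_{ts}k_{st}=e_s(1-e_t)$ holds on each $\Gamma_\lambda$, and hence in $\mol$. Thus $k_{st}$ and $k_{ts}$ restrict to mutually inverse matrices with nonnegative integer entries, which must be permutation matrices.

Write $U=U_\lambda$, and assume by induction that $F^\mu$ is the projection onto a set of vertices for each $\mu\triangleright\lambda$. Then
\[
F_{UU}=\Bigl(1-\sum_{\mu\triangleright\lambda}F^\mu\Bigr)\prod_{s\in J_\lambda}e_s
\]
is the projection onto a set $N_\lambda$ of vertices. Each $F_{TU}$ is obtained from it by multiplying by $k_{st}$'s along a path in $\mathcal G_\lambda$. So $F_{TU}$ maps $N_\lambda$ bijectively to a set of vertices, onto which $F_{TT}$ projects. This continues the induction and identifies the vertex set with $\bigsqcup_\lambda\SYT(\lambda)\times N_\lambda$.

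By Theorem~\ref{typeA} and (\ref{compress}), each $\SYT(\lambda)\times\{y\}$ carries a copy of $\Gamma_\lambda$, and all other edges lead to strictly more dominant shapes. These copies are strongly connected by (D1), so they are the cells.
\end{proof}

\section{$W$-Graphs in Other Types}\label{other}

The proof above rests on the fact that the $\Gamma_\lambda$ remain simple and pairwise nonisomorphic as $\mol$-modules. This section shows what can happen when the analogous statement is false. Modules are now finite-dimensional and complex unless we say otherwise.

\begin{thm}\label{fail}
Let $W$ be a finite Coxeter group.
\begin{enumerate}
\item If $W$ has a parabolic subgroup of type $D_4$, $F_4$, or $B_6$, then $\C\Omega$ has infinitely many nonisomorphic finite-dimensional simple modules. Conjectures~\ref{conjG} and~\ref{conjH} are both false for $W$.
\item If $W$ has a parabolic subgroup of type $H_3$, then Conjecture~\ref{conjH} is false for $W$ with $k=\C$.
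\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{proofs}, once the construction and its inputs are in place.

\subsection{Twisting}

\begin{lem}\label{twist}
Let $V$ be an $\Omega$-module. Suppose that $\nu\in\End_\C(V)$ commutes with $\mol$, that $\nu^2=0$, and that $\nu x_s\nu=0$ for all $s$. Then the operators
\[
e_s'=e_s+x_s\nu-\nu x_s,\qquad x_s'=x_s
\]
define an $\Omega$-module $V^\nu$ on the same space, and $1+u\nu\colon V^\nu[u]\to V[u]$ is an isomorphism of $H$-modules.
\end{lem}

\begin{proof}
The hypotheses give $(1-u\nu)(ue_s+x_s)(1+u\nu)=ue_s'+x_s'$. So the operators $ue_s'+x_s'$ satisfy the braid relations, and $1+u\nu$ intertwines the two actions.

The operator $w=x_s\nu-\nu x_s$ satisfies $w=e_sw(1-e_s)$. It follows that $e'_s$ is an idempotent with image $e_sV$, that $e_s'x_s=x_s$, and that $x_se_s'=0$. It remains to show that $e_s'$ and $e_t'$ commute. We have
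\[
(1-e_s)e_t'e_s=k_{st}\nu-\nu k_{st}=0,
\]
so $e_t'$ preserves the image of $e_s'$. Hence any alternating product of two or more factors $e'_s,e'_t$ whose rightmost factor is $e_s'$ equals $e_t'e_s'$. The same holds with $s$ and $t$ exchanged. If $st$ has order $m$, the coefficient of $u^m$ in the braid relation equates the two alternating products of $m$ factors. Thus $e_t'e_s'=e_s'e_t'$.
\end{proof}

\begin{dfn}
Let $Y$ be an $\Omega$-module with $Y_K$ irreducible. Suppose that $Y=P\oplus Q$, where $P$ and $Q$ are nonzero $\mol$-submodules. The \emph{compression} of an operator to $P$ is its restriction to $P$ followed by the projection along $Q$. We call $P$ a \emph{pendant} of $Y$ if the compressions of the $e_s$ and $x_s$ make $P$ an $\Omega$-module with $P_K$ irreducible.
\end{dfn}

For a $W$-graph, a pendant arises from a set of vertices that is joined to the others only by inclusion edges and that carries an irreducible $W$-graph by itself.

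\begin{prop}\label{family}
If $Y$ has a pendant $P$, then there are pairwise nonisomorphic simple $\Omega$-modules $V_\theta$ of dimension $\dim Y+\dim P$, one for each $\theta\in\C\setminus\{0\}$.
\end{prop}

\begin{proof}
Let $P'$ be a second copy of $P$, with the compressed action. On the module $V=Y\oplus P'=Q\oplus P\oplus P'$, define
\[
\nu_\theta(q,p,p')=\theta\,(0,\,p-p',\,p-p').
\]
Then $\nu_\theta^2=0$. Each $e_s$ and $k_{st}$ preserves the three summands and acts in the same way on the last two, so it commutes with $\nu_\theta$. The vector $x_s(0,p,p)$ has equal second and third coordinates, so $\nu_\theta x_s\nu_\theta=0$. Let $V_\theta$ be the twist of $V$ by $\nu_\theta$.

The irreducible representations $Y_K$ and $P'_K$ have different dimensions. The only proper nonzero $H_K$-submodules of $(V_\theta)_K$ are therefore $(1-u\nu_\theta)Z_K$ for $Z=Y$ and $Z=P'$. A constant subspace containing $z-u\nu_\theta z$, with $z\in V$, contains both $z$ and $\nu_\theta z$. So if $(1-u\nu_\theta)Z_K$ were constant, it would equal $Z_K$ by dimension, and $\nu_\theta Z\subseteq Z$ would follow. This fails for both choices of $Z$, so $V_\theta$ is simple.

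Let $g\colon V_\theta\to V_\eta$ be an isomorphism. Then $(1+u\nu_\eta)g(1-u\nu_\theta)$ is an automorphism of $V_K$, so it acts by scalars on $Y_K$ and $P'_K$. It and its inverse are polynomial in $u$, so these scalars are constants. The coefficients of $u^0$ and $u^1$ then show that $g$ acts by the same scalars and that $\nu_\eta g=g\nu_\theta$. Applying both sides to $(0,p,0)$ and comparing second coordinates gives $\eta=\theta$.
\end{proof}

\subsection{Pendants in Types $F_4$, $D_4$, and $B_6$}

We number the generators and write $C_i$ for $C_{s_i}$. A graph is specified by its labels and by the vectors $C_iy$ for $i\notin\tau(y)$. The two small graphs below are classical (compare \citep[Ch.~11]{GP}), but we verify them directly. Because $H_K$ is semisimple, $Y_K$ is irreducible whenever some element of $H$ acts with a one-dimensional image that generates $Y_K$: in any direct sum decomposition, this image lies in one summand.

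\begin{prop}\label{F4}
In type $F_4$ there is a module of dimension $4$ with a pendant of dimension $1$.
\end{prop}

\begin{proof}
Number the diagram as a path $1,2,3,4$, so that $s_2s_3$ has order $4$. Take vertices $a,b,c,p$ with labels $\{2\}$, $\{1,3\}$, $\{1,2,4\}$, $\{1,2\}$, and put
\begin{gather*}
C_1a=b+p,\qquad C_2b=a+c,\qquad C_3a=C_3c=b,\qquad C_3p=0,\\
C_4a=0,\qquad C_4b=c,\qquad C_4p=-c.
\end{gather*}
We check (\ref{braid}). The images of $C_3$ and $C_4$ are spanned by $b$ and $c$. From $C_3C_4b=b$, $C_4C_3c=c$, and $C_3C_2b=2b$ we get $C_3C_4C_3=C_3$, $C_4C_3C_4=C_4$, and $C_3C_2C_3=2C_3$. These imply the relations for the pairs $3,4$ and $2,3$. Since $C_1$ acts as $u$ on $b,c,p$, and $C_2$ acts as $u$ on $a,c,p$, the commutations reduce to
\[
C_3C_1a=ub=C_1C_3a,\qquad C_4C_1a=0=C_1C_4a,\qquad C_4C_2b=uc=C_2C_4b.
\]
Both sides of the relation for $1,2$ send $a$ to $uc+u^2p$ and $b$ to $up+u^2c$, and act as $u^3-u$ on $c$ and $p$.

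The vertex $b$ spans the image of $C_3$ and generates the module, so the representation is irreducible. The only edges at $p$ are the inclusion edges $a\to p$ and $p\to c$. On $P=\C p$ the compressed action is $C_1=C_2=u$ and $C_3=C_4=0$, which satisfies (\ref{braid}). So $P$ is a pendant.
\end{proof}

\begin{example}\label{five}
Apply Proposition~\ref{family} to this graph. Put $p_1=p+\theta c$ and $p_2=-\theta(p+p')$, and replace $a$ by $a-p_2$. Then $V_\theta$ is the following $F_4$-graph.
\[
\begin{array}{c|c|cccc}
y&\tau(y)&C_1y&C_2y&C_3y&C_4y\\\hline
a&\{2\}&b+p_1-\theta c&ua&b&-\theta c\\
b&\{1,3\}&ub&a+c+p_2&ub&c\\
c&\{1,2,4\}&uc&uc&b&uc\\
p_1&\{1,2\}&up_1&up_1&\theta b&-c\\
p_2&\{1,2\}&up_2&up_2&0&\theta c
\end{array}
\]
The parameter is visible in the graph: the cycle $a\to c\to b\to a$ has weight $-\theta$, and each of its vertices is the only one with its label.
\end{example}

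\begin{prop}\label{D4}
In type $D_4$ there is a module of dimension $8$ with a pendant of dimension $2$.
\end{prop}

\begin{proof}
Let $0$ be the central node, and let $\{i,j,k\}=\{1,2,3\}$. Take vertices $a,b,y_i,z_i$ with labels $\{0\}$, $\{1,2,3\}$, $\{0,i\}$, $\{j,k\}$, and put
\[
C_0b=a,\qquad C_0z_i=y_j+y_k,\qquad C_ia=b+y_i,\qquad C_iy_j=z_k,\qquad C_iz_i=2b.
\]
By symmetry only two relations need checking. The first row below gives the values of both $C_1C_2$ and $C_2C_1$. The second gives those of both $C_0C_1C_0-C_0$ and $C_1C_0C_1-C_1$.
\[
\begin{array}{cccccccc}
a&b&y_1&y_2&y_3&z_1&z_2&z_3\\\hline
ub+z_3&u^2b&uz_3&uz_3&2b&2ub&2ub&u^2z_3\\
u^2y_1&uy_1&(u^3-u)y_1&uy_1&uy_1&2y_1&u^2y_1&u^2y_1
\end{array}
\]
The vertex $b$ spans the image of $C_1C_2C_3$ and generates the module, so the representation is irreducible. The set $\{a,b\}$ is joined to the other vertices only by the inclusion edges $a\to y_i$ and $z_i\to b$. On its span the compressed action is $C_0b=a$ and $C_ia=b$. This is the irreducible two-dimensional representation of type $A_2$, with $C_1,C_2,C_3$ acting alike. So $\C a\oplus\C b$ is a pendant.
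\end{proof}

In type $B_6$ we locate the pendant without writing down the graph. Following Roberts, we sort tableaux by the position of the largest entry and examine the edges of the highest color.

\begin{prop}\label{B6}
In type $B_6$ there is a module of dimension $30$ with a pendant of dimension $5$.
\end{prop}

\begin{proof}
Let the generators be $s_0,\dots,s_5$, where $s_0s_1$ has order $4$. Consider the irreducible representation indexed by the pair of shapes $((1),(3,2))$. Give the single cell the \emph{residue} $z=1$ and the weight $r=v$. Give the cell of $(3,2)$ in row $i$ and column $j$ the residue $z=j-i$ and the weight $r=-v^{2z-1}$. In a standard filling $X$ of the pair, let $z_i$ and $r_i$ refer to the cell containing $i$. Hoefsmit's orthogonal form (\citep{Hoefsmit}; see \citep[\S10.1]{GP}) realizes the representation over $\R((v^{-1}))=\R((u^{-1}))$, with the $30$ standard fillings as an orthonormal basis, by
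\[
\mathsf T_0X=r_1X,\qquad \mathsf T_iX=\alpha_i(X)X+\beta_i(X)\,s_iX\quad(i\geq1).
\]
Here the last term is omitted if $s_iX$ is not standard, and
\[
\alpha_i(X)=\frac{v-v^{-1}}{1-r_i/r_{i+1}},\qquad \beta_i(X)=\sqrt{1+\alpha_i(X)\alpha_i(s_iX)}.
\]
Write $O(v^j)$ for a series of degree at most $j$. Then $\alpha_i=v+O(1)$ if $z_i<z_{i+1}$, and $\alpha_i=O(v^{-1})$ if $z_i>z_{i+1}$. In both cases $\beta_i=O(1)$.

Let $Y$ be a positive module affording this representation, as in Proposition~\ref{positive}. The invariant form is unique up to a scalar. So, after rescaling the isomorphism between the two models, $Y[[u^{-1}]]$ is the $\R[[u^{-1}]]$-span of the standard fillings. Reducing modulo $u^{-1}$ gives $Y$ a basis indexed by these fillings. In this basis, $e_s$ and $k_{st}$ are the constant terms of the matrices of $\delta_s$ and $\kappa_{st}$.

Let $P\subset Y$ be spanned by the five fillings with $6$ in the single cell, and $Q$ by the others. We claim that $P$ and $Q$ are $\mol$-submodules. The matrices of $\mathsf T_0,\dots,\mathsf T_4$ are block diagonal, and $\kappa_{st}=0$ when $s$ and $t$ commute. By (\ref{kappa}), it is enough to show that the off-diagonal blocks of $\mathsf T_5$ and of $\mathsf T_4\mathsf T_5-\mathsf T_5\mathsf T_4$ are $O(1)$. These matrices are symmetric and antisymmetric, respectively, so we need only apply them to a filling $X$ in $P$. For such a filling,
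\[
(z_4,z_5,z_6)\in\{(-1,0,1),\ (2,0,1),\ (0,2,1)\}.
\]
The three residues are distinct, so every $\beta$ involved is $O(1)$. This handles $\mathsf T_5$. It also handles the coefficients of $s_4s_5X$ and $s_5s_4X$ in the commutator, each of which is a product of two $\beta$'s up to sign. The remaining coefficient outside $P$ is that of $s_5X$, namely
\[
\beta_5(X)\bigl(\alpha_4(s_5X)-\alpha_4(X)\bigr).
\]
In each of the three triples, $z_4$ lies on the same side of $z_5$ and $z_6$. The difference of the two $\alpha$'s is therefore $O(1)$, and the claim follows. In other words, no dual equivalence edge moves $6$ out of the single cell.

Now restrict to the symmetric group generated by $s_1,\dots,s_5$. By the Pieri rule, the representation decomposes into three irreducibles, of shapes $(4,2)$, $(3,3)$, $(3,2,1)$ and dimensions $9,5,16$. By Proposition~\ref{molecular}, $Y$ is a direct sum of three nonisomorphic simple modules of these dimensions for the molecular subring of the symmetric group. Hence $P=F^{(3,3)}Y$ and $Q=(1-F^{(3,3)})Y$. By (\ref{compress}), the compressions of $e_i$ and $x_i$ for $i\geq1$ make $P$ a copy of $\Gamma_{(3,3)}$.

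Every filling in $P$ has $r_1=-v^{-1}$, so $e_0P=0$. As $x_0=e_0x_0$, the compression of $x_0$ is zero as well. Setting $C_0=0$ extends any representation of type $A_5$ to type $B_6$. So $P$ is an $\Omega$-module affording an irreducible representation, and complexifying gives the desired pendant.
\end{proof}

\subsection{Proof of the Main Theorem}\label{proofs}

For the second part of Theorem~\ref{fail}, we twist together two different graphs that agree as $\mol$-modules.

\begin{lem}\label{H3}
In type $H_3$ there are simple modules $Y_{+}$ and $Y_-$ and, for each sign $\epsilon$, a nonsplit exact sequence
\[
0\to Y_\epsilon\to M_\epsilon\to Y_{-\epsilon}\to0.
\]
Moreover, some central idempotent of the Hecke algebra does not preserve $M_\epsilon[[u^{-1}]]$.
\end{lem}

\begin{proof}
Let $s_1s_2$ have order $5$ and $s_2s_3$ order $3$. For $\epsilon=\pm1$, let $Y_\epsilon$ have vertices $a,b,c,d$ with labels $\{1\}$, $\{2\}$, $\{1,3\}$, $\{2,3\}$, and put
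\[
C_1b=a+c,\quad C_1d=c,\quad C_2a=b,\quad C_2c=b+d,\quad C_3a=\epsilon c,\quad C_3b=c+\epsilon d.
\]
Both $C_1C_2$ on the span of $a,c$ and $C_2C_1$ on the span of $b,d$ have characteristic polynomial $\xi^2-3\xi+1$. So both sides of the relation for $1,2$ vanish. Both $C_1C_3$ and $C_3C_1$ send $a,b,c,d$ to
\[
\epsilon uc,\qquad(u+\epsilon)c,\qquad u^2c,\qquad uc.
\]
Both sides of the relation for $2,3$ send them to
\[
(1+\epsilon u)d,\qquad u(1+\epsilon u)d,\qquad u(u+\epsilon)d,\qquad(u^3-u)d.
\]
The vertex $c$ spans the image of $C_1C_3$ and generates the module, so $(Y_\epsilon)_K$ is irreducible. The two representations are distinct, since $C_1C_3C_2$ has trace $2u+\epsilon$.

The sign $\epsilon$ appears only on inclusion edges. On $Y_\epsilon\oplus Y_{-\epsilon}$, let $\nu$ kill $Y_\epsilon$ and send each vertex of $Y_{-\epsilon}$ to the vertex of $Y_\epsilon$ with the same name. Then $\nu$ satisfies the hypotheses of Lemma~\ref{twist}. The twisted module $M_\epsilon$ has submodule $Y_\epsilon$ and quotient $Y_{-\epsilon}$. The only $H_K$-complement of $(Y_\epsilon)_K$ is $(1-u\nu)(Y_{-\epsilon})_K$. It is not constant, so the sequence does not split. The central idempotent projecting onto this complement sends $y\in Y_{-\epsilon}$ to $y-u\nu y$, which gives the last assertion.
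\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}]
For Part~1, let $W_I$ have type $D_4$, $F_4$, or $B_6$. Propositions~\ref{family}, \ref{F4}, \ref{D4}, and~\ref{B6} give infinitely many nonisomorphic simple $\Omega_I$-modules $V_\theta$. By Theorem~\ref{induction}, $V_\theta$ is an $\Omega_I$-submodule of $\Ind V_\theta$. It is therefore a composition factor of the restriction of some finite-dimensional simple $\Omega$-module. Each such restriction has finitely many composition factors, so there are infinitely many simple $\Omega$-modules. This contradicts Conjecture~\ref{conjG}, and it contradicts Conjecture~\ref{conjH} by Remark~\ref{radical}.

For Part~2, let $W_I$ have type $H_3$, and suppose that Conjecture~\ref{conjH} holds for $W$ over $\C$. Proposition~\ref{positive} supplies $|\mathrm{Irr}(W)|$ nonisomorphic simple modules. By Remark~\ref{radical} there are no others, so every simple module $L$ is the complexification of a positive one. The central idempotents of the Hecke algebra of $W_I$ are self-adjoint, so they preserve $L[[u^{-1}]]$. By Lemma~\ref{H3}, $M_\epsilon$ cannot embed in the restriction of $L$.

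Consider a surjection from $\Ind M_\epsilon$ onto a simple module. It is not injective on $M_\epsilon$, so it kills the unique simple submodule $Y_\epsilon$ of $M_\epsilon$. It then kills $\Ind Y_\epsilon$, which is generated by $Y_\epsilon$. Thus $\Ind Y_\epsilon$ lies in the radical of $\Ind M_\epsilon$, and every simple quotient of $\Ind M_\epsilon$ is a quotient of $\Ind Y_{-\epsilon}$. By Part~2 of Remark~\ref{radical}, every simple quotient of $\Ind Y_\epsilon$ is strictly below some simple quotient of $\Ind Y_{-\epsilon}$. As this holds for both signs, we obtain an infinite increasing chain in a finite partially ordered set, which is impossible.
\end{proof}

Combining Theorems~\ref{typeA} and~\ref{fail} with the cases proved in \citep{Hahn} gives the following.

\begin{cor}
Let $W$ be irreducible and not of type $B_4$ or $B_5$. Then Conjecture~\ref{conjH} holds for $W$ if and only if $W$ has type $A_n$, $I_2(m)$, or $B_3$. If $W$ is also not of type $H_3$ or $H_4$, the same is true of Conjecture~\ref{conjG}.
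\end{cor}

\section{Conclusion}\label{conclusion}

Both conjectures are false as stated, but several questions about $\Omega$ remain. We end with three of them.

What happens in the remaining types? We have not decided either conjecture in types $B_4$ and $B_5$, nor Gyoja's conjecture in types $H_3$ and $H_4$. The modules of Lemma~\ref{H3} are not simple, so they say nothing about the latter.

Is there a version of the decomposition conjecture that holds in every type? Our twists mix two irreducible representations that share a piece of their molecular structure. This suggests asking for idempotents indexed by Lusztig's families, rather than by single characters, that satisfy (Z1)--(Z3). One would then like to describe the resulting diagonal blocks, which by Theorem~\ref{fail} can be infinite-dimensional.

Is the $W$-graph of an irreducible representation unique up to a constant change of basis? Theorem~\ref{typeA} shows that it is in type $A$, over $\C$, since such a graph is a simple module. The simple modules of Proposition~\ref{family} afford reducible representations, so they leave this question open in the other types.

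\begin{thebibliography}{99}

\bibitem[Assaf(2015)]{Assaf}
S.~H. Assaf. Dual equivalence graphs I: A new paradigm for Schur positivity. \emph{Forum Math. Sigma}, 3:e12, 2015.

\bibitem[Chmutov(2015)]{Chmutov}
M.~Chmutov. Type $A$ molecules are Kazhdan--Lusztig. \emph{J. Algebraic Combin.}, 42:1059--1076, 2015.

\bibitem[Elias and Williamson(2014)]{EW}
B.~Elias and G.~Williamson. The Hodge theory of Soergel bimodules. \emph{Ann. of Math.}, 180:1089--1136, 2014.

\bibitem[Geck(2002)]{Geck02}
M.~Geck. Constructible characters, leading coefficients and left cells for finite Coxeter groups with unequal parameters. \emph{Represent. Theory}, 6:1--30, 2002.

\bibitem[Geck(2006)]{Geck06}
M.~Geck. Kazhdan--Lusztig cells and the Murphy basis. \emph{Proc. London Math. Soc.}, 93:635--665, 2006.

\bibitem[Geck and Pfeiffer(2000)]{GP}
M.~Geck and G.~Pfeiffer. \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}. Oxford University Press, 2000.

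\bibitem[Gyoja(1984)]{Gyoja}
A.~Gyoja. On the existence of a $W$-graph for an irreducible representation of a Coxeter group. \emph{J. Algebra}, 86:422--438, 1984.

\bibitem[Hahn(2017)]{Hahn}
J.~Hahn. $W$-graphs and Gyoja's $W$-graph algebra. \emph{Nagoya Math. J.}, 2017.

\bibitem[Hahn(2020)]{HahnInd}
J.~Hahn. On canonical bases and induction of $W$-graphs. \emph{Nagoya Math. J.}, 2020.

\bibitem[Haiman(1992)]{Haiman}
M.~D. Haiman. Dual equivalence with applications, including a conjecture of Proctor. \emph{Discrete Math.}, 99:79--113, 1992.

\bibitem[Hoefsmit(1974)]{Hoefsmit}
P.~N. Hoefsmit. \emph{Representations of Hecke Algebras of Finite Groups with BN-Pairs of Classical Type}. PhD thesis, University of British Columbia, 1974.

\bibitem[Howlett and Yin(2003)]{HY}
R.~B. Howlett and Y.~Yin. Inducing $W$-graphs. \emph{Math. Z.}, 244:415--431, 2003.

\bibitem[Kazhdan and Lusztig(1979)]{KL}
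D.~Kazhdan and G.~Lusztig. Representations of Coxeter groups and Hecke algebras. \emph{Invent. Math.}, 53:165--184, 1979.

\bibitem[Lusztig(2003)]{Lusztig}
G.~Lusztig. \emph{Hecke Algebras with Unequal Parameters}. CRM Monograph Series 18, American Mathematical Society, 2003.

\bibitem[Nguyen(2020)]{Nguyen}
V.~M. Nguyen. Type $A$ admissible cells are Kazhdan--Lusztig. \emph{Algebr. Comb.}, 3:55--105, 2020.

\bibitem[Roberts(2014)]{Roberts}
A.~Roberts. Dual equivalence graphs revisited and the explicit Schur expansion of a family of LLT polynomials. \emph{J. Algebraic Combin.}, 39:389--428, 2014.

\bibitem[Stembridge(2008)]{Stem}
J.~R. Stembridge. Admissible $W$-graphs. \emph{Represent. Theory}, 12:346--368, 2008.

\bibitem[Stembridge(2012)]{StemFinite}
J.~R. Stembridge. A finiteness theorem for $W$-graphs. \emph{Adv. Math.}, 229:2405--2414, 2012.

\end{thebibliography}

\end{document}
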